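\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\BM}{\mathrm{BM}}

\title{A Gap Theorem for Squared Linear Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
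Friedman, Sturmfels and Wiesmann proved that the likelihood function of a squared linear model has one critical point in each region of its hyperplane arrangement, and no others. We show that this property characterizes powers of quadrics among all positive partition functions, and we find the next possible ML degree. For an arrangement with $r$ regions and beta invariant $\beta$, every other positive form has ML degree at least $2r-\beta$. The bound needs no genericity, and it is attained for every arrangement. As applications, we determine which models given by even powers of linear forms have only real critical points, and which positively scaled Veronese models have ML degree one.
\end{abstract}

\section{Introduction}

Fix nonzero real linear forms $\ell_1,\ldots,\ell_n$ in $x=(x_1,\ldots,x_d)$, where $d\geq 2$, with no common zero in $\PP^{d-1}=\PP^{d-1}_\CC$. For each even integer $m\geq 2$ they define a \emph{power model} on $n$ states:
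\begin{equation}\label{eq:model}
p_i(x)\,=\,\frac{\ell_i(x)^m}{f(x)},\qquad\text{where}\quad f=\ell_1^m+\cdots+\ell_n^m .
\end{equation}
For $m=2$ this is the squared linear model of Friedman, Sturmfels and Wiesmann \cite{FSW}. The log-likelihood function for data $s\in\R^n_{>0}$ is
\begin{equation}\label{eq:loglik}
\Lambda(x)\,=\,\sum_{i=1}^n s_i\,\log\frac{\ell_i(x)^m}{f(x)} .
\end{equation}
We study \eqref{eq:loglik} for an arbitrary \emph{positive form} $f$, that is, a real form of degree $m>0$ which is positive on $\R^d\setminus\{0\}$. Let $\cA$ be the arrangement of the hyperplanes $V(\ell_i)$, let $U$ be its complement in $\PP^{d-1}$, and set $U_f=U\setminus V(f)$. The \emph{ML degree} $\ML(f)$ is the number of critical points of $\Lambda$ in $U_f$ for generic $s$.

Two invariants of $\cA$ govern our results. One is the number $r$ of regions of $\PP^{d-1}_\R\setminus\cA$. The other is the \emph{beta invariant} $\beta$, the number of regions that are bounded in the chart $\ell_1=1$. Note that $\beta<r$. Since $\Lambda$ attains a maximum on each region, we have $\ML(f)\geq r$. The main theorem of \cite{FSW} says that equality holds for $f=\ell_1^2+\cdots+\ell_n^2$.

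\begin{example}[$d=3$, $n=4$]\label{ex:four}
The lines $x_1,\,x_2,\,x_3,\,x_1+x_2+x_3$ have $r=7$ and $\beta=1$. For $m=2$, the model \eqref{eq:model} is the Steiner surface of \cite[Example 1.1]{FSW}, of ML degree $7$. For $m=4$, the curve $V(f)$ is a smooth quartic, and all four lines are bitangents because
\[
x_1^4+x_2^4+(x_1+x_2)^4\,=\,2\,(x_1^2+x_1x_2+x_2^2)^2 .
\]
Hence $\ML(f)=\chi(U_f)=1-(-4-8)=13$. We shall see that no positive form, of any degree and with any singularities, has ML degree $8,9,10,11$ or $12$ for these four lines.
\end{example}

Higher powers can also have only real critical points.

\begin{example}[The root system $D_4$]\label{ex:D4}
The twelve forms $x_i\pm x_j$ in four variables have $r=96$ and $\beta=16$. Their fourth powers sum to $6(x_1^2+\cdots+x_4^2)^2$. The model \eqref{eq:model} with $m=4$ has $96$ critical points, all real. If one of the twelve forms is multiplied by $\sqrt[4]{2}$, then the ML degree jumps to $176$. Again, no value in between occurs.
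\end{example}

Our main result is Theorem \ref{thm:main} in Section \ref{sec2}. It states that
\[
\ML(f)=r\ \ \text{if $f$ is a power of a quadratic form},\qquad \ML(f)\geq 2r-\beta\ \ \text{otherwise},
\]
and that $2r-\beta$ is attained for every $\cA$. The first alternative is known. For generic data it is \cite[Theorem 2.1]{FSW}, which builds on work of Varchenko \cite{Var} and of Reinke and Wang \cite{RW}. A direct argument that covers all positive data appears in recent work on the polarization problem \cite{GOP,MO}. Reinke and Wang also compute the ML degree when $V(f)$ is a generic hypersurface of any degree. Our contribution is the second alternative, where $V(f)$ may have arbitrary singularities and arbitrary contact with $\cA$.

Section \ref{sec3} derives the bound from an inequality for arrangements of real hypersurfaces of any degree (Theorem \ref{thm:general}). The method is to compare intersection numbers of twisted cycles in $U$ and in $U_f$. It relies on an injectivity statement, which Section \ref{sec4} proves by means of spherical harmonics.

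In Section \ref{sec5} we fix the degree $2k$ of a squarefree positive form. For $d\leq 3$ we show that the smallest ML degree is exactly $\beta+k(r-\beta)$. For $d\geq 4$ and $k\geq 3$ we prove this refinement only for products of quadrics and quartics.

Section \ref{sec6} returns to statistical models. A power model has only real critical points precisely when it comes from a weighted spherical design (Corollary \ref{cor:power}). A Veronese model with positive weights has ML degree one precisely when it is multinomial (Corollary \ref{cor:toric}).

\section{Quadric or Gap}\label{sec2}

The functions $\ell_2/\ell_1,\ldots,\ell_n/\ell_1,\,f/\ell_1^m$ embed $U_f$ as a smooth closed subvariety of $(\CC^*)^n$. On such a variety, the number of critical points of a monomial with generic exponents is the signed Euler characteristic, by Huh's theorem \cite[Theorem 1]{Huh}. Together with Zaslavsky's count of bounded regions \cite{Zas}, this gives
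\begin{equation}\label{eq:euler}
\ML(f)\,=\,(-1)^{d-1}\chi(U_f)\qquad\text{and}\qquad \beta\,=\,(-1)^{d-1}\chi(U).
\end{equation}

\begin{theorem}\label{thm:main}
Let $f$ be a positive form.
\begin{enumerate}
\item[\rm(a)] If $f$ is a power of a quadratic form, then $\ML(f)=r$. For every $s\in\R^n_{>0}$, the complex critical points of $\Lambda$ are real nondegenerate local maxima, one in each region.
\item[\rm(b)] If $f$ is not a power of a quadratic form, then $\ML(f)\geq 2r-\beta$.
\item[\rm(c)] For every arrangement $\cA$, some positive quartic attains equality in {\rm(b)}.
\end{enumerate}
\end{theorem}

Since $\beta<r$, the conclusion of \cite[Theorem 2.1]{FSW} thus holds for a positive form if and only if that form is a power of a quadric. We begin with the real critical points. The next lemma and the proof of (a) follow \cite{MO} and \cite[Lemmas 3 and 4]{GOP}.

\begin{lemma}\label{lem:convex}
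Let $f$ be a convex positive form and $s\in\R^n_{>0}$. Then each region contains exactly one critical point of $\Lambda$, and this point is a nondegenerate local maximum.
\end{lemma}

\begin{proof}
Put $|s|=s_1+\cdots+s_n$ and $G=\sum_i s_i\log \ell_i^m-f$. We have $x\cdot\nabla G=m(|s|-f)$, and $\nabla G=\nabla\Lambda$ wherever $f=|s|$. So the critical points of $G$, real or complex, are the representatives with $f(x)=|s|$ of the critical points of $\Lambda$.

On each open cone of $\R^d\setminus\cA$, the Hessian of $G$ is negative definite, and $G$ tends to $-\infty$ at the boundary and at infinity. Hence the cone contains exactly one critical point of $G$. Opposite cones give the same point of $\PP^{d-1}_\R$. On the hypersurface $\{f=|s|\}$, the functions $G$ and $\Lambda$ differ by a constant. So the Hessian of $\Lambda$ at the critical point is negative definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(a)}]
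Replacing $f$ by a power multiplies $\Lambda$ by a positive constant. We may thus assume $f=x^TQx$, with $Q$ positive definite. Let $x=u+\sqrt{-1}\,v$ be a critical point of $G$, with $u,v\in\R^d$. The equation $v\cdot\nabla G=0$ reads $\sum_i s_i\ell_i(v)/\ell_i(x)=v^TQx$. Its imaginary part is
\[
-\sum_{i=1}^n s_i\,\frac{\ell_i(v)^2}{|\ell_i(x)|^2}\,=\,v^TQv .
\]
This forces $v=0$, and Lemma \ref{lem:convex} applies.
\end{proof}

The following forms show that our bounds are sharp.

\begin{lemma}\label{lem:sharp}
Let $q$ be a positive quadratic form and $k\geq1$. The positive form $f=q^k+\ell_1^{2k}$ is squarefree, and $\ML(f)=\beta+k(r-\beta)$.
\end{lemma}

\begin{proof}
The form $f$ is the product of the pairwise coprime quadrics $q_\zeta=q-\zeta\ell_1^2$, where $\zeta^k=-1$. Restrict $q_\zeta$ to a nonzero real subspace. In a $q$-orthonormal basis its determinant is $1-\zeta c$ with $c\geq0$, and this is nonzero. Thus $f$ is squarefree, and $V(q_\zeta)$ meets every flat of $\cA$ in a smooth quadric. By inclusion-exclusion, $\chi(U\cap V(q_\zeta))=\chi(U\cap V(q))$. By \eqref{eq:euler} and part (a), this number is $(-1)^d(r-\beta)$. The $k$ quadrics $V(q_\zeta)$ are disjoint in $U$, so \eqref{eq:euler} gives the claim.
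\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(b)} and {\rm(c)}]
By \eqref{eq:euler}, part (b) is the case $g_i=\ell_i$ of Theorem \ref{thm:general} below. Part (c) is the case $k=2$ of Lemma \ref{lem:sharp}.
\end{proof}

\begin{remark}
Part (b) fails if $f$ is merely nonnegative. Take the three coordinate lines in $\PP^2$ and $f=(x_1^2+x_2^2)(x_2^2+x_3^2)$. Then $U_f\cong(\CC\setminus\{0,\pm\sqrt{-1}\})^2$, so $\ML(f)=4=r$.
\end{remark}

\section{Twisted Cycles}\label{sec3}

In this section and the next, the hyperplanes are replaced by hypersurfaces. Let $g_1,\ldots,g_n$ be nonconstant real forms with no common zero in $\PP^{d-1}$. Put $D=V(g_1\cdots g_n)$, $\,U=\PP^{d-1}\setminus D$ and $U_f=U\setminus V(f)$. Let $r$ be the number of connected components of $U_\R=U\cap\PP^{d-1}_\R$.

\begin{theorem}\label{thm:general}
If the positive form $f$ is not a power of a quadratic form, then
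\[
(-1)^{d-1}\bigl(\chi(U)+\chi(U_f)\bigr)\,\geq\,2r .
\]
\end{theorem}

The idea is as follows. The regions give $r$ independent twisted cycles in $U_f$. We twist by a root of $f$ that branches along $V(f)$ but is single-valued near $\PP^{d-1}_\R$. The intersection numbers of our cycles can then be computed in $U$, so their matrix has rank at most $|\chi(U)|$. But the intersection pairing on $U_f$ is perfect, so there must be $r-|\chi(U)|$ further cycles. For twisted cycles and their intersection numbers we refer to \cite{AK,KY}.

The statement depends only on zero sets. We replace the $g_i$ by even powers, so that they are nonnegative on $\R^d$ and have the same degree $e$. We replace $f$ by its squarefree part. This is a positive form of degree $2k$, and $k\geq2$ by hypothesis.

Call $\alpha\in\R^n$ \emph{admissible} if $1,\alpha_1,\ldots,\alpha_{n-1}$ are linearly independent over $\QQ$, and the sum $|\alpha|=\alpha_1+\cdots+\alpha_n$ satisfies $e|\alpha|\in d+2\ZZ$. Such vectors exist, and if $\alpha$ is admissible then so is $-\alpha$. Moreover,
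\begin{equation}\label{eq:irrational}
a\cdot\alpha\notin\QQ\quad\text{for every $a\in\ZZ^n$ whose entries are not all equal.}
\end{equation}
From now on, $\alpha$ denotes any admissible vector.

A \emph{homogeneous function} of degree $\delta\in\ZZ$ on an open subset of $\PP^{d-1}$ is a holomorphic section of $\mathcal O(\delta)$, viewed as a function on the cone over that subset. The local branches of $g^\alpha=g_1^{\alpha_1}\cdots g_n^{\alpha_n}$ are homogeneous of degree $e|\alpha|$. Their constant multiples form a rank one local system $\cL_\alpha$ on $U$. In the same way, for $j\in\ZZ$, the branches of $g^\alpha f^{j/k}$ define a local system $\cL_{\alpha,j}$ on $U_f$. Multiplication of branches identifies the dual $\cL_\alpha^\vee$ with $\cL_{-\alpha}$. Multiplication followed by division by $f$ identifies $\cL_{\alpha,j}^\vee$ with $\cL_{-\alpha,k-j}$.

Our first lemma is a case of generic vanishing, in the spirit of \cite{GL}. We include the proof because the exponent of $f$ is not generic.

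\begin{lemma}\label{lem:vanishing}
Let $(W,\cL)$ be $(U,\cL_\alpha)$ or $(U_f,\cL_{\alpha,j})$, and let $\iota\colon W\to\PP^{d-1}$ be the inclusion. The stalks of $R\iota_*\cL$ vanish on $D$, and $\,\dim H_{d-1}(W,\cL)=(-1)^{d-1}\chi(W)$.
\end{lemma}

\begin{proof}
Choose a smooth projective variety $Y$ and a birational morphism $\pi\colon Y\to\PP^{d-1}$ that is an isomorphism over $W$, such that $Y\setminus W$ is a simple normal crossing divisor. Let $E$ be a component of $\pi^{-1}(D)$, and let $a_i$ be the order of $g_i$ along $E$. Some $a_i$ is positive. Some $a_i$ is zero, as the $g_i$ have no common zero. The exponent of $\cL$ along $E$ lies in $a\cdot\alpha+\QQ$, so it is irrational by \eqref{eq:irrational}.

A nontrivial rank one local system on a punctured disc has no cohomology. By the K\"unneth formula, the derived direct image of $\cL$ on $Y$ vanishes on $\pi^{-1}(D)$. Proper base change for $\pi$ gives the first claim.

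Let $\mathcal G$ be the restriction of $R\iota_*\cL[d-1]$ to $U$. It is a perverse sheaf, because $W\to U$ is an affine open immersion. Since $U$ is affine, Artin vanishing gives $H^i(U,\mathcal G)=0$ for $i>0$ and $H^i_c(U,\mathcal G)=0$ for $i<0$. For both facts see \cite[Section 5.2]{Dim}. By the first claim, $H^i_c(U,\mathcal G)=H^i(U,\mathcal G)=H^{i+d-1}(W,\cL)$. Hence $H^*(W,\cL)$ is concentrated in degree $d-1$, where it has dimension $(-1)^{d-1}\chi(W)$. The same holds for $\cL^\vee$, and $H^{d-1}(W,\cL^\vee)$ is dual to $H_{d-1}(W,\cL)$.
\end{proof}

For the rest of Sections \ref{sec3} and \ref{sec4} we fix $q=x_1^2+\cdots+x_d^2$. For $\epsilon>0$, consider the tube
\[
T\,=\,\bigl\{x\in\PP^{d-1}\,:\,|x_1|^2+\cdots+|x_d|^2<(1+\epsilon)\,|q(x)|\bigr\},\qquad\text{and put}\quad Z\,=\,T\cap U .
\]
We have $|q(x)|\leq\sum_i|x_i|^2$, with equality exactly on $\PP^{d-1}_\R$. So the tubes form a basis of neighborhoods of $\PP^{d-1}_\R$. They are connected and invariant under ${\rm SO}(d)$.

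\begin{lemma}\label{lem:regions}
If $\epsilon$ is sufficiently small, then $\dim H_{d-1}(Z,\cL_\alpha)\geq r$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the extension of $\cL_{-\alpha}$ by zero to $\PP^{d-1}$. By Lemma \ref{lem:vanishing} it equals $R\iota_*\cL_{-\alpha}$. Hence $H^{d-1}(T,\mathcal F)=H^{d-1}(Z,\cL_{-\alpha})$, which is the dual of $H_{d-1}(Z,\cL_\alpha)$. Since $\PP^{d-1}_\R$ is compact,
\[
\varinjlim_{\epsilon\to0}H^{d-1}(T,\mathcal F)\,=\,H^{d-1}(\PP^{d-1}_\R,\mathcal F)\,=\,H^{d-1}_c(U_\R,\cL_{-\alpha}).
\]
Pull $\cL_{-\alpha}$ back to the preimage of $U_\R$ in the unit sphere. There it is trivialized by the positive branch of $g^{-\alpha}$. The antipodal map acts on this trivialization by $(-1)^{e|\alpha|}=(-1)^d$, which is also its degree. So $\cL_{-\alpha}$ restricts to the orientation sheaf of $U_\R$. By Poincar\'e duality, the limit has dimension $r$. For small $\epsilon$, the space $H^{d-1}(T,\mathcal F)$ surjects onto it.
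\end{proof}

Fix $\epsilon$ so small that Lemma \ref{lem:regions} holds for $\alpha$ and $-\alpha$, and that $f/q^k$ has positive real part on $T$. Then $Z\subset U_f$. Using the principal root, we define
\[
h\,=\,q\cdot(f/q^k)^{1/k}.
\]
This is a homogeneous function of degree $2$ on $T$ with $h^k=f$. Multiplication by $h^j$ identifies $\cL_\alpha$ with $\cL_{\alpha,j}$ over $Z$. So every twisted cycle in $Z$ has a class in the Borel--Moore homology of $U_f$. The following statement is proved in Section \ref{sec4}.

\begin{proposition}\label{prop:injective}
For $0<j<k$, the map $H_{d-1}(Z,\cL_\alpha)\to H^{\BM}_{d-1}(U_f,\cL_{\alpha,j})$ is injective.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $N=(-1)^{d-1}\chi(U_f)$. By Poincar\'e duality and Lemma \ref{lem:vanishing}, the intersection number is a perfect pairing
\[
H^{\BM}_{d-1}(U_f,\cL_{\alpha,1})\,\times\,H_{d-1}(U_f,\cL_{-\alpha,k-1})\,\longrightarrow\,\CC
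\]
between spaces of dimension $N$. Let $B$ be the image of $H_{d-1}(Z,\cL_\alpha)$ in the first space. Let $B'$ be the image of $H_{d-1}(Z,\cL_{-\alpha})$ in the second. Since $k\geq2$, Proposition \ref{prop:injective} applies to $(\alpha,1)$ and to $(-\alpha,k-1)$. With Lemma \ref{lem:regions}, it shows that $B$ and $B'$ have dimension at least $r$. Hence the pairing on $B\times B'$ has rank at least $2r-N$.

The intersection number of two compact cycles in $Z$ depends only on the local systems over $Z$ and the duality between them. Our identifications respect this duality, because $h\cdot h^{k-1}=f$. Therefore that number is the same whether it is computed in $U_f$, or in $U$ with coefficients $\cL_\alpha$ and $\cL_{-\alpha}$. So the rank is at most $\dim H_{d-1}(U,\cL_{-\alpha})$. By Lemma \ref{lem:vanishing}, we obtain $2r-N\leq(-1)^{d-1}\chi(U)$.
\end{proof}

\section{Periods and Harmonics}\label{sec4}

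This section proves Proposition \ref{prop:injective}. Fix $0<j<k$ and a cycle $\gamma$ whose class lies in the kernel. We shall show that all periods of $\gamma$ vanish. First we do this for integrands that contain the factor $h^j$. Then we differentiate and rotate these to obtain all others.

Let $\Omega$ be the contraction of $dx_1\wedge\cdots\wedge dx_d$ with the Euler vector field. The integer $w=-d-e|\alpha|$ is even. Each simplex of $\gamma$ carries a branch of $g^\alpha$. For a homogeneous function $\phi$ of degree $w$ on $Z$ we can therefore define
\[
I(\phi)\,=\,\int_\gamma g^\alpha\,\phi\;\Omega .
\]
If $\phi$ has any other degree, we set $I(\phi)=0$. Let $\cR$ be the set of homogeneous rational functions with poles only on $D$. Let $\cS$ be the set of homogeneous functions $\phi$ on $T$ such that $I(P\phi)=0$ for all $P\in\cR$. In each degree $\cS$ is a vector space, and $\cS$ is closed under multiplication by forms.

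\begin{lemma}\label{lem:start}
The function $h^j$ lies in $\cS$.
\end{lemma}

\begin{proof}
Let $P\in\cR$ be nonzero of degree $w-2j$. Then $\omega=g^\alpha f^{j/k}P\,\Omega$ is a holomorphic $(d-1)$-form on $U_f$ with values in $\cL^\vee$, where $\cL=\cL_{\alpha,j}$, and $I(Ph^j)=\int_\gamma\omega$. Cohomology with compact supports pairs with Borel--Moore homology, where $\gamma$ is zero. So it suffices to show that the class of $\omega$ comes from $H^{d-1}_c(U_f,\cL^\vee)$. We use a logarithmic de Rham complex, as in \cite{EV}.

Take $\pi\colon Y\to\PP^{d-1}$ as in Lemma \ref{lem:vanishing}, for $W=U_f$. In local coordinates in which the boundary is $z_1\cdots z_b=0$, write
\begin{equation}\label{eq:local}
\omega\,=\,z_1^{c_1}\cdots z_b^{c_b}\,\eta ,
\end{equation}
where $\eta$ is a single-valued logarithmic form and the real exponents $c_i$ are maximal. This attaches a number $c_E$ to each boundary component $E$. If $\pi(E)\subset D$, then $c_E$ is irrational, as in Lemma \ref{lem:vanishing}. Otherwise $\pi(E)\subset V(f)$, and $g^\alpha P\,\Omega$ is holomorphic at the general point of $E$. Then $c_E>0$, because $j>0$. In both cases $c_E\notin\ZZ_{\leq0}$.

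Let $\mathcal K^p$ be the sheaf on $Y$ of holomorphic $\cL^\vee$-valued $p$-forms on $U_f$ that locally have the shape \eqref{eq:local}, with these same exponents and with $\eta$ any logarithmic $p$-form. These sheaves form a complex. Consider its stalk at a boundary point $z=0$. By Cartan's formula, the Lie derivative along $z_1\partial/\partial z_1$ is homotopic to zero. It is also bijective, since it multiplies the Taylor coefficients of $\eta$ by the nonzero numbers $c_1,\,c_1+1,\,c_1+2,\ldots$ So the stalk is exact.

Over $U_f$, the complex $\mathcal K^\bullet$ resolves $\cL^\vee$. Hence it resolves the extension of $\cL^\vee$ by zero, and its hypercohomology is $H^*_c(U_f,\cL^\vee)$. The closed global section $\omega$ of $\mathcal K^{d-1}$ gives the desired class.
\end{proof}

\begin{lemma}\label{lem:stable}
The set $\cS$ is closed under the derivatives $\partial_i=\partial/\partial x_i$ and under ${\rm SO}(d)$.
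\end{lemma}

\begin{proof}
Let $\psi$ be homogeneous of degree $1-d$. The contraction of $\psi\,\Omega$ with $\partial_i$ descends to projective space, and its exterior derivative is $(\partial_i\psi)\,\Omega$. Take $\psi=g^\alpha P\phi$, with $P\in\cR$ and $\phi\in\cS$. Stokes' theorem gives $I(P\,\partial_i\phi)=-I(P'\phi)=0$, where $P'=g^{-\alpha}\partial_i(g^\alpha P)\in\cR$. Thus $\partial_i\phi\in\cS$.

Now let $M$ be a real skew-symmetric matrix, and put $\xi=\sum_i(Mx)_i\partial_i$. Since $T$ is invariant and $\gamma$ is compact, the function $t\mapsto I\bigl(P(x)\,\phi(\exp(tM)x)\bigr)$ is real analytic on $\R$. Its derivatives at $t=0$ are $I(P\,\xi^b\phi)=0$ for $b\geq0$. So it vanishes identically. Every rotation has the form $\exp(M)$, and the claim follows.
\end{proof}

The next lemma is where it matters that $f$ is not a power of a quadric. It is a variant of a classical fact about degenerate principal series of ${\rm GL}_d(\R)$: homogeneous functions of a given degree and parity form an irreducible representation modulo polynomials; cf.\ \cite{HL}. We give a direct proof of what we need.

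\begin{lemma}\label{lem:harmonic}
The function $q^{-b}$ lies in $\cS$ for every $b\in\ZZ$.
\end{lemma}

\begin{proof}
Let $\mathcal H_l$ be the space of complex harmonic forms of degree $l$. The restriction of $h^j$ to the unit sphere is real and even. Expand it as $\sum_l H_l$, with $l$ even and $H_l\in\mathcal H_l$ real. Suppose that $H_l=0$ for all $l>2j$. Then $h^j=\sum_l H_l\,q^{j-l/2}$ is a polynomial whose $k$th power is $f^j$. This is impossible, since $f$ is squarefree and $0<j<k$. So we can fix $l$ such that $H_l\neq0$ and $a=l/2-j\geq1$.

The irreducible constituents of the ${\rm SO}(d)$-module $\mathcal H_l$ occur in no other $\mathcal H_{l'}$. Hence the projection onto $\mathcal H_l$ is an integral of rotations against a continuous function on ${\rm SO}(d)$. Apply this integral to $h^j$ on $T$. By Lemmas \ref{lem:start} and \ref{lem:stable} and Fubini's theorem, the result lies in $\cS$. It has degree $2j$ and equals $H_l$ on the sphere, so it is $H_l\,q^{-a}$.

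The rotations of $H_l$ span $\mathcal H_l$. For $d\geq3$ this holds because $\mathcal H_l$ is irreducible. For $d=2$, the module $\mathcal H_l$ is a sum of two distinct conjugate characters, and both occur in the real form $H_l$. Thus $Hq^{-a}\in\cS$ for all $H\in\mathcal H_l$.

Let $v\in\CC^d$ satisfy $q(v)=0$. Then $(v\cdot x)^l\in\mathcal H_l$. The derivative in direction $v$ kills $v\cdot x$ and sends $q$ to $2\,v\cdot x$. Applying it $b$ times, and using $a\geq1$, we find
\[
(v\cdot x)^{l+b}\,q^{-a-b}\,\in\,\cS\qquad\text{for all }b\geq0 .
\]
These vectors $v$ span $\CC^d$. So the ideal generated by the forms $(v\cdot x)^{l+b}$ contains a power $g_1^c$, and $g_1^c\,q^{-a-b}\in\cS$. As $g_1^{-c}\in\cR$, we conclude that $q^{-a-b}\in\cS$. Multiplying by powers of $q$ gives the remaining exponents.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:injective}]
By Lemma \ref{lem:harmonic}, we have $I(q^{w/2}\psi)=0$ for every regular function $\psi$ on the smooth affine variety $U\setminus V(q)$. Choose generators $y_1,\ldots,y_t$ of its coordinate ring, starting with $y_i=x_i^2/q$ for $i=1,\ldots,d$. They embed $Z$ as a closed submanifold of the convex Reinhardt domain
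\[
\bigl\{y\in\CC^t\,:\,|y_1|+\cdots+|y_d|<1+\epsilon\bigr\}.
\]
In particular, $Z$ is Stein. By Cartan's Theorem B, every holomorphic function $\psi$ on $Z$ extends to this domain, where its Taylor series converges locally uniformly. Therefore $I(q^{w/2}\psi)=0$ for every holomorphic function $\psi$ on $Z$.

The form $g^\alpha q^{w/2}\,\Omega$ vanishes nowhere on $Z$. So every holomorphic $(d-1)$-form on $Z$ with values in $\cL_\alpha^\vee$ has integral zero over $\gamma$. Since $Z$ is Stein, such forms represent all classes in $H^{d-1}(Z,\cL_\alpha^\vee)$. Hence $\gamma$ is zero in $H_{d-1}(Z,\cL_\alpha)$.
\end{proof}

\section{Growth with the Degree}\label{sec5}

We return to hyperplane arrangements. Lemma \ref{lem:sharp} suggests that every squarefree positive form $f$ of degree $2k$ might satisfy
\begin{equation}\label{eq:linear}
\ML(f)\,\geq\,\beta+k\,(r-\beta).
\end{equation}
Theorem \ref{thm:main} proves this for $k\leq2$. In the plane we can treat all $k$, by sending each non-real point to the real line through it. This construction is familiar from Klein's formula for real plane curves; see \cite{Vir}.

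\begin{theorem}\label{thm:linear}
The inequality \eqref{eq:linear} holds if $d\leq3$. It holds for all $d$ if every irreducible real factor of $f$ has degree at most four.
\end{theorem}

\begin{proof}
Put $\rho(f)=\ML(f)-\beta=(-1)^d\chi(U\cap V(f))$. A positive quadric $q$ has $\rho(q)=r-\beta$, so we must show $\rho(f)\geq k\,\rho(q)$. For $d=2$, both sides equal $2k$.

Let $d=3$. We may assume that the $n$ lines are distinct, so that $\rho(q)=2n-2$. Let $C$ be the normalization of $V(f)$. Since $V(f)$ has no real points, we can define a map to the unit sphere by
\[
\varphi\colon C\to S^2,\qquad x=u+\sqrt{-1}\,v\ \mapsto\ \frac{u\times v}{|u\times v|}.
\]
It satisfies $\varphi(\bar x)=-\varphi(x)$. For $a\in S^2$, we have $\varphi(x)=\pm a$ if and only if $a\cdot x=0$. The fibers of $\varphi$ are finite, because $V(f)$ contains no real line. By Rouch\'e's theorem, each zero of $a\cdot x$ on $C$ persists when $a$ is perturbed, so $\varphi$ is open.

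Sto\"ilow's theorem \cite{LP} says that a continuous open map of surfaces with discrete fibers is locally of the form $z\mapsto z^p$. Thus $\varphi$ is a branched covering. Its degree is $k$, since a general real line meets $V(f)$ in $k$ conjugate pairs of smooth points. The part $C^\circ$ of $C$ over $U$ is the preimage of a sphere with $2n$ punctures. The Riemann--Hurwitz formula now gives
\[
-\rho(f)\,=\,\chi(U\cap V(f))\,\leq\,\chi(C^\circ)\,\leq\,k\,(2-2n).
\]

For the second assertion, let $d\geq3$, and let $f_1,f_2$ be coprime positive forms. Then
\[
\rho(f_1f_2)\,=\,\rho(f_1)+\rho(f_2)+(-1)^{d-3}\chi\bigl(U\cap V(f_1,f_2)\bigr).
\]
The set $U\cap V(f_1,f_2)$ is closed in a torus, and it is empty or a local complete intersection of dimension $d-3$. Its constant sheaf shifted by $d-3$ is perverse \cite[Section 5.1]{Dim}. Perverse sheaves on a torus have nonnegative Euler characteristic \cite{FK,GL}. Hence $\rho(f_1f_2)\geq\rho(f_1)+\rho(f_2)$. Each irreducible real factor of $f$ is, up to sign, a positive quadric or quartic. Applying Theorem \ref{thm:main} to these factors completes the proof.
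\end{proof}

\begin{example}[$d=3$, $n=4$]
For the lines in Example \ref{ex:four}, the smallest ML degree of a squarefree positive form of degree $2k$ is $6k+1$. The power models with $m=2$ and $m=4$ attain this minimum.
\end{example}

We do not know whether \eqref{eq:linear} holds for irreducible forms when $d\geq4$ and $k\geq3$. In that range our bound is the one in Theorem \ref{thm:main}.

\section{Designs and Toric Models}\label{sec6}

We close with two families of statistical models. For the power models \eqref{eq:model}, we obtain the analogue of \cite[Theorem 2.1]{FSW} for all even exponents.

\begin{corollary}\label{cor:power}
For every even $m\geq 2$ and every $s\in\R^n_{>0}$, the log-likelihood function of the model \eqref{eq:model} has exactly $r$ real critical points, one local maximum in each region. If $\ell_1^m+\cdots+\ell_n^m$ is a power of a quadratic form, then there are no other critical points. If it is not, then there are at least $r-\beta$ non-real critical points for generic $s$.
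\end{corollary}

\begin{proof}
A sum of even powers of linear forms is convex. Apply Lemma \ref{lem:convex} and Theorem \ref{thm:main}.
\end{proof}

Write $\ell_i=A_i\cdot x$. After a change of coordinates, the first case is an identity
\[
\ell_1^m+\cdots+\ell_n^m\,=\,(x_1^2+\cdots+x_d^2)^{m/2}.
\]
It says that the points $\pm A_i/|A_i|$, with weights proportional to $|A_i|^m$, form a weighted spherical design of strength $m+1$. Hilbert showed that such identities exist for all $d$ and all even $m$; see \cite{Rez}. If we multiply $\ell_1$ by $\sqrt[m]{2}$, the partition function becomes the form in Lemma \ref{lem:sharp}. So, for $m=4$, the bound $r-\beta$ is attained in every dimension. This explains the number $176=2\cdot96-16$ in Example \ref{ex:D4}.

The second family consists of the \emph{scaled Veronese models} $p_u=c_uy^u/g(y)$. Here $y^u$ runs over all monomials of degree $k$ in $y_1,\ldots,y_d$, the weights $c_u$ are positive, and $g=\sum_uc_uy^u$. For toric models, ML degree one corresponds to rational linear precision in geometric modeling \cite{GS}. The classification of such models is known for curves and surfaces \cite{BRS,GS}, and it is open in higher dimensions \cite{DLL}. Theorem \ref{thm:main} settles the Veronese case in all dimensions.

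\begin{corollary}\label{cor:toric}
A scaled Veronese model with positive weights has ML degree one if and only if $g$ is a power of a linear form, that is, the model is multinomial.
\end{corollary}

\begin{proof}
Let $\cA$ consist of the $d$ coordinate hyperplanes, so $U$ is the torus and $r=2^{d-1}$. The ML degree of the model is $|\chi(U\setminus V(g))|$, by \cite[Theorem 3.2]{HS}. Consider the positive form $f=g(x_1^2,\ldots,x_d^2)$. Coordinatewise squaring is a covering $U_f\to U\setminus V(g)$ of degree $2^{d-1}$. So the model has ML degree one if and only if $\ML(f)=r$. By Theorem \ref{thm:main}, this means that $f=q^k$ for a positive quadratic form $q$. Such a $q$ is invariant under all sign changes, since $f$ is. Hence $q$ is diagonal, and the condition says that $g$ is a power of a linear form.
\end{proof}

\end{document}
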